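\documentclass[10pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\twp}{\hat{u}}
\newcommand{\Lh}{L^{\#}}
\newcommand{\Ls}{L^{\#,*}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{A Sharp Tail Condition for the $L^2$-Stability of\\ Nonlocal Traveling Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Lang and Stannat proved a spectral gap inequality in a weighted space $L^2(\rho)$ for traveling waves of bistable nonlocal equations, under several hypotheses on the wave profile and the adjoint eigenfunction. We replace all of them by one condition on the tails of the kernel. It requires no smoothness or symmetry, and it holds at every wave speed for all kernels with monotone tails, however heavy. The ranges of both exponents in the condition are optimal, and the condition cannot be dropped: for a dense set of smooth, even, exponentially decaying kernels the inequality fails for every moving wave. Finally, we show that a Lyapunov-type inequality holds for all kernels and all speeds once $\rho$ is regularized to a weight that is bounded above and below.
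\end{abstract}

\section{Introduction}

We study traveling waves of the equation
\begin{equation}
\label{eq:evol}
\partial_t u = d\,\partial_{xx} u + S(u, w\ast g(u)), \qquad x\in\R,\ t\ge0,
\end{equation}
where $d\ge 0$, $w$ is a probability density, and $S$ and $g$ are $C^1$ with $\partial_2S>0$ and $g'>0$. The function $u\mapsto S(u,g(u))$ is taken to be bistable, with simple zeros $a_1<a<a_2$ of which the outer two are stable. A traveling wave is a solution $\twp(x-ct)$ with $\twp_x>0$, $\twp(-\infty)=a_1$ and $\twp(\infty)=a_2$. Standard examples are the following.
\begin{itemize}
\item \emph{Neural Field Equation} \cite{amari,EM}.
\begin{equation}
\label{eq:nfe}
\partial_t u=-u+w\ast F(u).
\end{equation}
\item \emph{Ising Model} \cite{DGP}.
\[\partial_t u=-u+\tanh(\beta(w\ast u+h)).\]
\item \emph{Convolution Model for Phase Transitions} \cite{BFRW}.
\[\partial_t u=w\ast u-u+f(u).\]
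\end{itemize}
For a large class of such equations, Chen \cite{chen} constructed the wave and proved its stability in the supremum norm. The spectrum of the linearization was described by Bates and Chen \cite{BC} in $C_0$, and by Zhao and Ruan \cite{ZR} in $L^p$ for even kernels with all exponential moments.

\medskip\noindent
Energy methods, such as the one applied to stochastic neural fields in \cite{KS}, need an estimate on the quadratic form of the linearization. In the moving frame, the linearization is the frozen wave operator
\begin{equation}
\label{eq:L}
\Lh v = d\,v_{xx}+c\,v_x-fv+Pv,\qquad Pv=r\,w\ast(qv),
\end{equation}
with $f=-\partial_1S(\twp,w\ast g(\twp))$, $r=\partial_2S(\twp,w\ast g(\twp))$ and $q=g'(\twp)$. It annihilates $\ph=\twp_x$. Let $\psi>0$ solve $\Ls\psi=0$ with $\int\ph\psi\,dx=1$, and put $\rho=\psi/\ph$. The main result of Lang and Stannat \cite[Thm.~4]{LS} is the spectral gap inequality
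\begin{equation}
\label{eq:gap}
\langle \Lh v,v\rangle_\rho\le-\kappa\big(\|v\|_\rho^2-\langle v,\ph\rangle_\rho^2\big)\qquad\text{for some }\kappa>0,
\end{equation}
which they prove under four hypotheses:
\begin{enumerate}[({H}1)]
\item $w\ast\rho\le C\rho$;
\item $w$ is weakly differentiable and satisfies a bound of Fisher information type;
\item $P\ph$ is comparable to $\ph$, and $P^*\psi$ is comparable to $\psi$;
\item the probability measure $\mu$ proportional to $\psi P\ph\,dx$ satisfies the Poincar\'e inequality $\Var_\mu(h)\le C\int h_x^2\,d\mu$.
\end{enumerate}
They verify these in cases where the exponential decay of $\ph$ and $\psi$ is known precisely. Inequality \eqref{eq:gap} is the basis of the multiscale analysis in \cite{lang}, and its version for standing waves is used in \cite{LP}.

\medskip\noindent
It is natural to ask whether bistability alone implies \eqref{eq:gap}. We show that it does not, and we determine how irregular the kernel is allowed to be. Our main result, Theorem \ref{thm:main}, gives \eqref{eq:gap} provided that the tails of $w$ never grow back faster than a critical exponential rate, up to an exponentially small error. Nothing is assumed about the decay of $\ph$ or $\psi$. The theorem covers all kernels with monotone tails and all kernels with finite exponential moments of every order. Among these are even kernels with power-law tails, for which (H4) is false. In contrast to \cite{LS}, we do not give a formula for $\kappa$.

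In the opposite direction, Theorem \ref{thm:sharp} provides, for every bistable nonlinearity and every $c_*\ge0$, a dense set of even kernels for which a moving wave satisfies \eqref{eq:gap} if and only if $|c|<c_*$. The threshold is exactly the one given by Theorem \ref{thm:main}.

Two further results hold for arbitrary kernels. Theorem \ref{thm:criteria} gives necessary and sufficient conditions for \eqref{eq:gap}, and shows that (H4) alone is sufficient. Theorem \ref{thm:bounded} gives a Lyapunov-type inequality in a norm equivalent to the unweighted $L^2$-norm, at every wave speed. An inequality of this kind, with a different weight, was obtained for small speeds in \cite[Thm.~8]{LS}.

\medskip\noindent
Like \cite{LS}, we start from the substitution $v=h\ph$, which turns \eqref{eq:gap} into a Poincar\'e inequality for a non-reversible Markov process. For such processes geometric ergodicity does not in general give a spectral gap in $L^2$ \cite{KM}, and exponential decay in $L^2$ does not give a Poincar\'e inequality \cite{kulik}. Our proof rests on the following observation. Far from the front, bistability forces decay in $L^2(\psi)$ and in $L^2(1/\ph)$. If $\ph$ and $\psi$ are both decreasing up to a constant, then the norm of a positive operator in $L^2(\psi/\ph)$ is controlled by its norms in these two spaces. In the counterexamples, $\psi$ increases on long intervals as fast as $\ph$ decreases.

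\medskip\noindent
Section \ref{sec:setting} contains the setting and the estimates that are valid for all kernels. The main theorem is proved in section \ref{sec:main} and applied in section \ref{sec:examples}. The counterexamples are constructed in section \ref{sec:sharp}, and the bounded weights are treated in section \ref{sec:bounded}.

\section{$L^2(\rho)$-Stability}

\subsection{The Setting}
\label{sec:setting}

We consider an operator of the form \eqref{eq:L} and write $p(x,y)=r(x)w(x-y)q(y)$. Let $n$ be its order: $n=2$ if $d>0$, $n=1$ if $d=0\ne c$, and $n=0$ if $c=d=0$. The following is assumed throughout.
\begin{itemize}
\item $c\in\R$, $d\ge0$, and $w$ is a probability density.
\item $f,r,q$ are continuous with finite limits $f_\pm,r_\pm,q_\pm$ at $\pm\infty$, and $\inf r>0$, $\inf q>0$.
\item $\beta_\pm:=r_\pm q_\pm<f_\pm$.
\item $\Lh\ph=0$ for some bounded, continuous, strictly positive $\ph\in H^n$.
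\end{itemize}
For a wave of \eqref{eq:evol}, the numbers $f_\pm$ and $\beta_\pm$ depend only on $S$ and $g$, and the third condition expresses the stability of $a_1$ and $a_2$.

We write $H^n(\rho)$ for the Sobolev space with weight $\rho$, and
\[e_s(x)=e^{sx},\qquad \bar u(x)=\int_{x-1}^{x+1}u(y)\,dy,\qquad \widehat w(s)=\int w(t)e^{-st}\,dt.\]
The letter $C$ denotes positive constants that may change from line to line. The characteristic functions of the two limiting operators are
\[\Lambda_\pm(s)=ds^2+cs-f_\pm+\beta_\pm\widehat w(s)\in(-\infty,\infty].\]
They are convex, lower semicontinuous and negative at $0$. We put $\Lambda=\max(\Lambda_+,\Lambda_-)$ and $\underline\Lambda=\min(\Lambda_+,\Lambda_-)$.

For $m>0$, the operator $G=(m-c\partial_x-d\partial_{xx})^{-1}$ is the convolution with a positive measure $k$. For $n=2,1,0$ respectively, $k$ equals
\[\frac{e^{-(cx+|x|\sqrt{c^2+4dm})/(2d)}}{\sqrt{c^2+4dm}}\,dx,\qquad \frac{e^{mx/c}}{|c|}\one_{\{cx<0\}}\,dx,\qquad \frac{\delta_0}{m}.\]
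For $s$ in a bounded set and $m$ large we have $Ge_s=e_s/(m-cs-ds^2)$. We always take $m\ge\|f\|_\infty+1$ so large that the exponential moments of $k$ which occur are finite. Set
\[B=m-f+P,\qquad T=GB.\]
These operators are positive, $\Lh=B-G^{-1}$, and $T\ph=\ph$. In particular $\ph\in C^n$.

Let $\Sigma\ni0$ be a finite set on which $\Lambda<0$. For $s\in\Sigma$, the functions $\Lh e_s/e_s$ and $\Ls e_{-s}/e_{-s}$ are continuous and tend to $\Lambda_\pm(s)$ at $\pm\infty$. Hence there are $\gamma>0$ and $0\le V\in C_c(\R)$ such that
\begin{equation}
\label{eq:kill}
(\Lh-V)e_s\le-\gamma e_s,\qquad(\Ls-V)e_{-s}\le-\gamma e_{-s},\qquad s\in\Sigma.
\end{equation}
For large $m$, the operator $T_V=G(B-V)$ is then positive, and for some $\theta<1$,
\begin{equation}
\label{eq:TV}
T_Ve_s\le\theta e_s,\qquad T_V^*e_{-s}\le\theta e_{-s},\qquad s\in\Sigma.
\end{equation}
Since $\ph$ is bounded, iterating $\ph=T_V\ph+G(V\ph)$ gives
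\begin{equation}
\label{eq:series}
\ph=\sum_{j\ge0}T_V^jG(V\ph).
\end{equation}

We will use the Schur test in the following form. If $K$ is a positive kernel operator and $u_1,u_2>0$, then
\begin{equation}
\label{eq:schur}
Ku_1\le A_1u_1,\quad K^*u_2\le A_2u_2\qquad\Longrightarrow\qquad\|K\|_{L^2(u_2/u_1)}\le\sqrt{A_1A_2}.
\end{equation}
To see this, integrate $(Kv)^2\le Ku_1\cdot K(v^2/u_1)$ against $u_2/u_1$.

\begin{lemma}
\label{lem:irred}
The measure $\pi=k+k\ast w$ charges both $(0,\infty)$ and $(-\infty,0)$, and $\underline\Lambda(s)\to\infty$ as $|s|\to\infty$. Every bounded continuous $u\ge0$ with $u=Tu$ or $u=G^*B^*u$ satisfies
\begin{equation}
\label{eq:weakH}
\int_{x-2}^{x+2}u(y)\,dy\le Cu(x).
\end{equation}
\end{lemma}

\begin{proof}
For $u\ge0$ we have $C^{-1}\pi\ast u\le Tu\le C\pi\ast u$. If $\pi$ were carried by $[0,\infty)$ or by $(-\infty,0]$, then $\ph$ would vanish on a half-line by \eqref{eq:series}. This proves the first claim. It follows that $d>0$, or $c<0$, or $w$ charges $(0,\infty)$. In each case $\Lambda_\pm(s)\to\infty$ as $s\to-\infty$. The other limit is symmetric.

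Let $O$ be the open set of points near which some convolution power of $\pi$ dominates a positive multiple of Lebesgue measure. It is not empty, since $\pi\ast\pi$ dominates a nonzero continuous function. Moreover $O+O\subset O$ and $O+\operatorname{supp}\pi\subset O$. So $O$ is an open semigroup containing numbers of both signs. It therefore contains two opposite half-lines, and $O=\R$. By compactness, a finite sum of powers of $\pi$ dominates a positive multiple of $\one_{[-2,2]}dx$. The same is true of the reflection of $\pi$, and \eqref{eq:weakH} follows.
\end{proof}

The adjoint eigenfunction is obtained by a Fredholm argument, as in \cite[Prop.~1]{LS}.

\begin{proposition}
The solutions of $\Ls\psi=0$ in $L^2$ are the multiples of one bounded, continuous, strictly positive function $\psi\in H^n$.
\end{proposition}

\begin{proof}
By \eqref{eq:TV} and \eqref{eq:schur}, $\|T_V\|_{L^2}<1$, so $\Lh-V:H^n\to L^2$ is an isomorphism. If $n\ge1$, then $V:H^n\to L^2$ is compact. If $n=0$, then $f=P\ph/\ph>0$, hence $\inf f>0$, and
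\[\Lh=\frac{f}{f+V}(\Lh-V)+\frac{V}{f+V}P.\]
The last term is a norm limit of Hilbert--Schmidt operators. In all cases $\Lh$ is Fredholm of index zero. Hence $\Ls\psi=0$, that is $\psi=G^*B^*\psi$, has a nontrivial solution in $L^2$.

Every such solution lies in $H^n$, and so is bounded and continuous if $n\ge1$. If $n=0$, split $w=w_0+w_1$ with $w_0\in L^2$ and $\|w_1\|_{L^1}$ small, and split $P=P_0+P_1$ accordingly. Then $\psi=(f-P_1^*)^{-1}P_0^*\psi$, and the Neumann series converges both in $L^2$ and in $C_b$.

Next, $|\psi|\le G^*B^*|\psi|$, and both sides have the same integral against $B\ph>0$. So $|\psi|$ is a solution, and by \eqref{eq:weakH} it has no zero. Since no nontrivial solution has a zero, the solution space is one-dimensional.
\end{proof}

We normalize $\psi$ so that $\nu=\ph\psi\,dx$ is a probability measure, and set $\rho=\psi/\ph$. Our class of operators has two \emph{symmetries}. The reflection $x\mapsto-x$ replaces $\Lambda_\pm(s)$ by $\Lambda_\mp(-s)$. Passing to the adjoint exchanges $\ph$ and $\psi$ and replaces $\Lambda_\pm(s)$ by $\Lambda_\pm(-s)$. Both reflect $w$ and change the sign of $c$.

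The next lemma shows in particular that (H3) is always satisfied.

\begin{lemma}
\label{lem:harnack}
There is $\alpha>0$ such that
\begin{equation}
\label{eq:harnack}
\ph(y)\le Ce^{\alpha|x-y|}\ph(x),\qquad\psi(y)\le Ce^{\alpha|x-y|}\psi(x),\qquad x,y\in\R.
\end{equation}
Moreover $C^{-1}\ph\le P\ph\le C\ph$ and $C^{-1}\psi\le P^*\psi\le C\psi$, and
\begin{equation}
\label{eq:lower}
\bar w(x)\le C\ph(x),\qquad\bar w(-x)\le C\psi(x).
\end{equation}
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\ph$. By \eqref{eq:weakH}, $\bar\ph(y)\le C\ph(x)$ for $|x-y|\le1$. Integrating gives $\bar\ph(y)\le C\bar\ph(x)$ for $|x-y|\le1$. So \eqref{eq:harnack} follows once we know that $\ph\le C\bar\ph$. For $n\ge1$ this is a consequence of $\ph=k\ast B\ph$ and $k\le C\bar k$.

Let $n=0$, so that $\ph=b\,w\ast(q\ph)$ with $b=r/f$. Then $w\ast\ph\le C\ph$, and hence $w\ast\bar\ph\le C\bar\ph$. Write $w=w_0+w_1$ with $w_0,w_1\ge0$, where $w_0$ is bounded, compactly supported and has positive mass. By the above, $w_0\ast\ph\le C\bar\ph\le Cw_0\ast\bar\ph$. Put $\chi=\one_{\{|x|>R\}}$ and $T_1u=\chi b\,w_1\ast(q\chi u)$. Since $b$ and $q$ have positive limits,
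\[\bar\ph(x)=\int w(z)\int_{-1}^1b(x+t)\,(q\ph)(x-z+t)\,dt\,dz\ge\theta_R\,T_1\bar\ph(x)+\delta\bar\ph(x),\]
where $\delta>0$ is independent of $R$, and $\theta_R\to1$ as $R\to\infty$. Also $P1/f\to\beta_\pm/f_\pm<1$ at $\pm\infty$. We can thus fix $R$ and $\theta'<1$ with $T_1\bar\ph\le\theta'\bar\ph$ and $T_11\le\theta'$. On $[-R,R]$ we have $\ph\le C\bar\ph$ by continuity. Therefore
\[\ph\le T_1\ph+C\big(\bar\ph+w_0\ast\ph+w\ast\bar\ph\big)\le T_1\ph+C\bar\ph,\]
and iteration gives $\ph\le C\bar\ph$. This proves \eqref{eq:harnack}.

From \eqref{eq:harnack} we get $\ph\le CP\ph$ and $\ph\le Ck\ast\ph$. The second bound yields $P\ph\le Ck\ast w\ast\ph\le CT\ph=C\ph$. Finally, $\bar w\le Cw\ast\ph\le C\ph$.
\end{proof}

By \eqref{eq:schur} and Lemma \ref{lem:harnack}, $P$ and $B$ are bounded on $L^2(\rho)$. The translation $\tau_th=h(\cdot-t)$ has norm at most $Ce^{\alpha|t|}$ on $L^2(\rho)$ and on $L^2(\nu)$. Hence $G$ and $T$ map $L^2(\rho)$ boundedly into $H^n(\rho)$. The operator $\Lh:H^n(\rho)\to L^2(\rho)$ is bounded, and $\langle\Lh v,\ph\rangle_\rho=0$ because $C_c^\infty$ is dense in $H^n(\rho)$. We understand \eqref{eq:gap} as a statement about all $v\in H^n(\rho)$, or equivalently about all $v\in H^2(\rho)$.

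\subsubsection{Reformulation}

Let $\Phi,\Psi\in C^n$ be positive and bounded, and let $h\in C_c^n$. Then
\[\Lh(h^2\Phi)-2h\Lh(h\Phi)+h^2\Lh\Phi=2d\,h_x^2\Phi+\int p(\cdot,y)\Phi(y)(h(y)-h)^2\,dy.\]
Integrating against $\Psi$, we find for $v=h\Phi$ that
\begin{equation}
\label{eq:energy}
\begin{aligned}
-\langle\Lh v,v\rangle_{\Psi/\Phi}&\ge\frac12\iint(h(x)-h(y))^2\,\Psi(x)p(x,y)\Phi(y)\,dx\,dy\\
&\qquad-\frac12\int h^2\big(\Psi\Lh\Phi+\Phi\Ls\Psi\big)\,dx.
\end{aligned}
\end{equation}
This is the usual computation for the quadratic relative entropy, see \cite{MMP,LS}. Define
\[\E(h)=\frac12\iint(h(x)-h(y))^2\,\psi(x)p(x,y)\ph(y)\,dx\,dy.\]
This form is bounded on $L^2(\nu)$ by Lemma \ref{lem:harnack}. By \eqref{eq:energy} and density,
\begin{equation}
\label{eq:diss}
-\langle\Lh v,v\rangle_\rho\ge\E(h),\qquad v=h\ph\in H^n(\rho).
\end{equation}
Note also that $\|v\|_\rho=\|h\|_\nu$ and $\|v\|_\rho^2-\langle v,\ph\rangle_\rho^2=\Var_\nu(h)$.

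Although the transport term does not appear in $\E$, this form controls $I-T$.

\begin{lemma}
\label{lem:sector}
For all $v=h\ph\in L^2(\rho)$ and $t\in\R$,
\begin{equation}
\label{eq:sector}
\|\tau_th-h\|_\nu\le Ce^{\alpha|t|}\E(h)^{1/2},\qquad\|v-Tv\|_\rho\le C\E(h)^{1/2}.
\end{equation}
In particular, for every bounded interval $J$,
\begin{equation}
\label{eq:local}
\int_J\int_J(h(x)-h(y))^2\,dx\,dy\le C_J\,\E(h).
\end{equation}
\end{lemma}

\begin{proof}
Choose a bounded set $A$ of positive measure on which $w$ is bounded away from zero. By \eqref{eq:harnack}, $\int_A\|\tau_zh-h\|_\nu^2\,dz\le C\E(h)$. There is $t_0>0$ such that $|A\cap(A+t)|\ge|A|/2$ for $|t|\le t_0$. Averaging the identity
\[\tau_th-h=\tau_{t-z}\big((\tau_zh-h)-(\tau_{z-t}h-h)\big)\]
over $z\in A\cap(A+t)$ gives the first bound for $|t|\le t_0$. For larger $|t|$, telescope in equal steps of length between $t_0/2$ and $t_0$, and sum a geometric series.

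Write $Bv=hB\ph+\xi$, where $\xi(x)=\int p(x,y)\ph(y)(h(y)-h(x))\,dy$. The Cauchy--Schwarz inequality and $P\ph\le C\ph$ give $\|\xi\|_\rho^2\le C\E(h)$. Since $GB\ph=\ph$,
\[Tv-v=G\xi+\int(\tau_th-h)\,\tau_t(B\ph)\,k(dt).\]
Here $\tau_t(B\ph)\le Ce^{\alpha|t|}\ph$. So the $L^2(\rho)$-norm of the integral is at most $C\E(h)^{1/2}\int e^{2\alpha|t|}k(dt)$.
\end{proof}

\begin{theorem}
\label{thm:criteria}
For every kernel $w$, the following are equivalent.
\begin{enumerate}[(i)]
\item The spectral gap inequality \eqref{eq:gap} holds.
\item $\|v-\langle v,\ph\rangle_\rho\,\ph\|_\rho\le C\|\Lh v\|_\rho$ for all $v\in H^n(\rho)$.
\item $\Var_\nu(h)\le C\E(h)$ for all $h\in L^2(\nu)$.
\item There is a bounded interval $J$ such that $\|h\|_\nu^2\le C\E(h)+C\int_Jh^2\,dx$ for all $h\in L^2(\nu)$.
\end{enumerate}
They hold whenever {\rm(H4)} holds.
\end{theorem}

\begin{proof}
Let $Qv=v-\langle v,\ph\rangle_\rho\,\ph$. If (i) holds, then $\kappa\|Qv\|_\rho^2\le-\langle\Lh v,Qv\rangle_\rho$, which gives (ii). Assume (ii) and let $v=h\ph\in L^2(\rho)$. Then $Tv\in H^n(\rho)$ and $\Lh Tv=B(Tv-v)$, so that
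\[\|Qv\|_\rho\le\|v-Tv\|_\rho+\|QTv\|_\rho\le C\|v-Tv\|_\rho.\]
Now (iii) follows from \eqref{eq:sector}. By \eqref{eq:diss}, (iii) implies (i).

If (iii) holds, choose $J$ with $\nu(J^c)\le\frac14$. Then $(\int h\,d\nu)^2\le2\int_Jh^2d\nu+\frac12\|h\|_\nu^2$, which gives (iv). Conversely, apply (iv) to $h-|J|^{-1}\int_Jh\,dx$ and use \eqref{eq:local}.

Finally, assume (H4). The densities of $\mu$ and $\nu$ are comparable, so $\nu$ also satisfies a Poincar\'e inequality. Let $\eta\in C_c^\infty$ be a probability density. Then
\[\eta\ast h-h=\int\eta(t)(\tau_th-h)\,dt,\qquad(\eta\ast h)_x=\int\eta'(t)(\tau_th-h)\,dt,\]
and both have $L^2(\nu)$-norm at most $C\E(h)^{1/2}$. Applying the Poincar\'e inequality to $\eta\ast h$ gives (iii).
\end{proof}

Condition (ii) holds if $0$ is an isolated, algebraically simple eigenvalue of $\Lh$ in $L^2(\rho)$. In this space, spectral stability thus implies Lyapunov-type stability, although $\Lh$ is not symmetric. Condition (iii) shows that \eqref{eq:gap} is invariant under the two symmetries. The reduction to (iv) is a standard device, see for example \cite{CW}.

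\subsection{Spectral Gap Inequality under a Tail Condition}
\label{sec:main}

We need bounds on the ratios $\ph(y)/\ph(x)$. They use a smooth variant of the two-exponential subsolution familiar from monostable fronts.

\begin{lemma}
\label{lem:sub}
Let $s>0$ and $\Lambda_+(0)<\delta<\Lambda_+(-s)$. There are $R,N,C>0$ and nonnegative functions $v_\ell\in C^2$, $\ell\ge3$, supported in $[0,\ell]$, such that $v_\ell\ge C^{-1}e^{-s\ell}$ on $[\ell-2,\ell-1]$ and
\begin{align}
\Lh v&\ge\delta v-C\one_{[x,x+N]}&&\text{for }v=v_\ell(\cdot-x),\ x\ge R,\label{eq:sub}\\
\Ls v&\ge\delta v-C\one_{[x-N,x]}&&\text{for }v=v_\ell(x-\cdot),\ x\ge R+\ell.\label{eq:substar}
\end{align}
\end{lemma}

\begin{proof}
For small $\eps>0$ and large $N$, the operator
\[L_0v=dv_{xx}+cv_x-(f_++\eps)v+(\beta_+-\eps)\big(w\one_{[1-N,N-1]}\big)\ast v\]
satisfies $L_01\le\delta$ and $L_0e_{-s}\ge\delta e_{-s}$. If $R$ is large and $v\ge0$ is supported in $[R,\infty)$, then $\Lh v\ge L_0v$ and $\Ls v\ge L_0^*v$.

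Let $u_\ell(t)=e^{-st}\big(1-e^{s(t-\ell)}\big)_+^3$. The function $z\mapsto(1-z)_+^3$ is convex and nonincreasing. Its tangents show that $u_\ell$ is touched from below at every point by a function $u=A_1e_{-s}-A_2$ with $A_1,A_2\ge0$. Since $L_0u\ge\delta u$, we get $L_0u_\ell\ge\delta u_\ell$ everywhere.

Put $v_\ell=\zeta u_\ell$, where $\zeta\ge0$ is smooth, vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. Then $L_0v_\ell\ge\delta v_\ell$ outside $[0,N]$, and the $v_\ell$ are uniformly bounded in $C^2$. This proves \eqref{eq:sub}. It also proves \eqref{eq:substar}, because $L_0^*$ is the reflection of $L_0$.
\end{proof}

\begin{lemma}
\label{lem:tails}
\leavevmode
\begin{enumerate}[(i)]
\item If $\lambda>0$ and $\Lambda_+(-\lambda)>0$, then
\[e^{-\lambda x}+\int_{-\infty}^xe^{-\lambda(x-z)}\ph(z)\,dz\le C\ph(x),\qquad x\ge0.\]
\item Let $s\in\R$ satisfy $\Lambda(s)<0$, and suppose that
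\begin{equation}
\label{eq:influx}
\int_{-\infty}^xw(y-z)\ph(z)\,dz\le Ce^{s(y-x)}\ph(x),\qquad0\le x\le y.
\end{equation}
Then $\ph(y)\le Ce^{s(y-x)}\ph(x)$ for $0\le x\le y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By lower semicontinuity there are $s\in(0,\lambda)$ and $\delta$ with $0<\delta<\Lambda_+(-s)$. Integrate \eqref{eq:substar} against $\ph$. The left side vanishes, and with \eqref{eq:harnack} and $z=x-\ell$ we obtain
\[\ph(z)\le Ce^{s(x-z)}\ph(x),\qquad R\le z\le x-3.\]
By \eqref{eq:harnack} and the boundedness of $\ph$, this extends to all $x\ge0$ and $z\le x$. The claim follows.

(ii) Choose $V$ for $\Sigma=\{0,s\}$, with support in $[-R,R]$. It suffices to treat $x\ge R$. Let $\chi=\one_{(x,\infty)}$ and $u=(1-\chi)\ph$, and put $\alpha'=\max(\alpha,|s|)$. We have
\[Bu(y)\le C\ph(x)\big(e^{s(y-x)}+e^{-\alpha'(y-x)}\big),\qquad y\in\R,\]
by \eqref{eq:influx} for $y>x$, and by Lemma \ref{lem:harnack} for $y\le x$. The same bound then holds for $Tu=GBu$. Hence
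\[\chi\ph=\chi T_V(\chi\ph)+\chi Tu\le T_V(\chi\ph)+C\ph(x)e^{-sx}e_s.\]
Iterating and using \eqref{eq:TV}, we get $\chi\ph\le C(1-\theta)^{-1}\ph(x)e^{-sx}e_s$.
\end{proof}

We can now state the condition on the kernel. It involves only the local masses $\bar w(x)=\int_{x-1}^{x+1}w\,dy$.

\begin{assumption}
\label{ass:tail}
There are $\sigma\ge0$ and $\lambda>0$ with
\begin{equation}
\label{eq:range}
\Lambda(\pm\sigma)<0<\underline\Lambda(\pm\lambda)\le\infty
\end{equation}
such that, whenever $0\le x\le y$ or $y\le x\le0$,
\begin{equation}
\label{eq:tail}
\bar w(y)\le Ce^{\sigma|y-x|}\big(\bar w(x)+e^{-\lambda|x|}\big).
\end{equation}
\end{assumption}

By bistability and Lemma \ref{lem:irred}, \eqref{eq:range} always holds for $\sigma=0$ and all large $\lambda$. The assumption is invariant under the two symmetries.

\begin{theorem}
\label{thm:main}
Under Assumption \ref{ass:tail} there is $\kappa>0$ such that for all $v\in H^n(\rho)$,
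\[\langle\Lh v,v\rangle_\rho\le-\kappa\big(\|v\|_\rho^2-\langle v,\ph\rangle_\rho^2\big).\]
\end{theorem}

\begin{proof}
(I) \emph{Growth of the eigenfunctions.} For $u=\ph\one_{(-\infty,x]}$ we have $u\le C\bar u$ by \eqref{eq:harnack}, uniformly in $x$. Therefore
\begin{equation}
\label{eq:average}
w\ast u\le C\,\bar w\ast u.
\end{equation}
For $0\le x\le y$, condition \eqref{eq:tail} and Lemmas \ref{lem:harnack} and \ref{lem:tails}(i) now give
\[w\ast u(y)\le Ce^{\sigma(y-x)}\int_{-\infty}^x\big(\bar w(x-z)+e^{-\lambda(x-z)}\big)\ph(z)\,dz\le Ce^{\sigma(y-x)}\ph(x).\]
We apply Lemma \ref{lem:tails}(ii), and argue in the same way for the adjoint. This yields
\begin{equation}
\label{eq:mono}
\ph(y)\le Ce^{\sigma(y-x)}\ph(x),\qquad\psi(y)\le Ce^{\sigma(y-x)}\psi(x),\qquad0\le x\le y.
\end{equation}

(II) \emph{Decay on a half-line.} Put $\rho_1=\psi/e_\sigma$ and $\rho_2=e_\sigma/\ph$. Then
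\begin{equation}
\label{eq:split}
\frac{\rho(x)}{\rho(y)}=\frac{\psi(x)}{\psi(y)}\,\frac{\ph(y)}{\ph(x)}\le C\max\Big(\frac{\rho_1(x)}{\rho_1(y)},\frac{\rho_2(x)}{\rho_2(y)}\Big),\qquad x,y\ge0.
\end{equation}
Indeed, use \eqref{eq:mono} for $\ph$ if $x\le y$, and for $\psi$ if $y\le x$.

Choose $V$ for $\Sigma=\{0,\pm\sigma\}$, with support in $[-R,R]$. Let $\chi=\one_{(R,\infty)}$ and $T_+=\chi T\chi=\chi T_V\chi$. Since $\psi\le B^*\psi\le C\psi$ and $T^*B^*\psi=B^*\psi$, we have for all $j\ge1$
\[T_+^je_\sigma\le\theta^je_\sigma,\quad(T_+^*)^j\psi\le C\psi,\qquad T_+^j\ph\le\ph,\quad(T_+^*)^je_\sigma\le\theta^je_\sigma.\]
By \eqref{eq:schur}, $T_+^j$ has norm at most $C\theta^{j/2}$ on both $L^2(\rho_1)$ and $L^2(\rho_2)$. Positivity and \eqref{eq:split} give the pointwise bound
\[\sqrt\rho\,|T_+^jv|\le C\sum_{i=1}^2\sqrt{\rho_i}\;T_+^j\big(|v|\sqrt{\rho/\rho_i}\big).\]
Hence $\|T_+^j\|_{L^2(\rho)}\le C\theta^{j/2}$, and $I-T_+$ is invertible on $L^2(\rho)$.

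(III) \emph{Jumps across the front.} We claim that
\begin{equation}
\label{eq:cross}
\|\chi T\one_{(-\infty,-N]}\|_{L^2(\rho)}\to0\qquad\text{as }N\to\infty.
\end{equation}
By \eqref{eq:TV} and \eqref{eq:series}, $\int e_{-\sigma}\ph\,dx<\infty$. So $\eps_N=\int_{-\infty}^{-N}e_{-\sigma}\ph\,dx$ tends to $0$. Let $u_N=\ph\one_{(-\infty,-N]}$ and $0<M<N$. For $x\ge-M$ and $y\le-N$, we get from \eqref{eq:tail}, \eqref{eq:lower}, Lemma \ref{lem:tails}(i) and \eqref{eq:harnack} that
\[\bar w(x-y)\le Ce^{-\sigma y}\big(\bar w(x+M)+e^{-\lambda(x+M)}\big)\le C_Me^{-\sigma y}\ph(x).\]
By \eqref{eq:average}, it follows that $Bu_N=Pu_N\le C_M\eps_N\ph$ on $[-M,\infty)$. On all of $\R$ we have $Bu_N\le C\ph$. Consequently
\[\chi Tu_N\le\Big(C_M\eps_N+C\int_M^\infty e^{\alpha t}k(dt)\Big)\ph.\]
We combine this with $T^*\psi\le C\psi$ in \eqref{eq:schur}. Letting $N\to\infty$ and then $M\to\infty$ proves \eqref{eq:cross}.

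(IV) \emph{Conclusion.} For $v=h\ph\in L^2(\rho)$,
\[(I-T_+)(\chi v)=\chi(v-Tv)+\chi T\big(\one_{(-N,R]}v\big)+\chi T\big(\one_{(-\infty,-N]}v\big).\]
By (II), (III) and Lemma \ref{lem:sector}, we obtain for large $N$
\[\|\chi v\|_\rho\le C\E(h)^{1/2}+C\|\one_{[-N,N]}v\|_\rho+\tfrac14\|v\|_\rho.\]
By reflection, the same estimate holds on a left half-line. Adding the two estimates and absorbing $\frac12\|v\|_\rho$ gives condition (iv) of Theorem \ref{thm:criteria}.
\end{proof}

\subsection{Application to the Examples}
\label{sec:examples}

\begin{remark}\leavevmode
\begin{enumerate}
\item Suppose that each of the two tails of $w$ either is eventually monotone, or has finite exponential moments of every order. Then \eqref{eq:tail} holds with $\sigma=0$ for every $\lambda$. The same is true for finite mixtures of such kernels, and for kernels comparable to these. In all these cases \eqref{eq:gap} holds for every operator as in section \ref{sec:setting}, whatever the values of $d$ and $c$. For the models in the introduction this includes all compactly supported kernels, possibly discontinuous or vanishing near $0$, as well as Gaussian, exponential, stretched exponential and power-law kernels.
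\item Suppose that $w$ is even and $\widehat w$ is finite near $0$ but unbounded on the set where it is finite. Then some $\lambda$ satisfies $0<\underline\Lambda(\pm\lambda)<\infty$, and $\bar w(x)\le Ce^{-\lambda|x|}$. So Theorem \ref{thm:main} applies without any monotonicity.
\item If $w$ is even and has no exponential moment, then (H4) is false. Indeed, a measure satisfying a Poincar\'e inequality has an exponential moment \cite{GM}. By Lemma \ref{lem:harnack}, the density of $\mu$ is at least $\bar w^2/C$, so the Cauchy--Schwarz inequality would give $w$ an exponential moment. Such kernels therefore lie outside \cite[Thm.~4]{LS}, however well $\ph$ and $\psi$ are known.
\end{enumerate}
\end{remark}

\section{Failure of the Spectral Gap Inequality}
\label{sec:sharp}

We now construct kernels whose tails grow back at rate $\sigma$ on a sparse sequence of long intervals.

\begin{theorem}
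\label{thm:sharp}
Fix $d\ge0$, numbers $0<\beta_\pm<f_\pm$, and $c_*\ge0$. Every even probability density is an $L^1$-limit of even, smooth, strictly positive, exponentially decaying probability densities $w$ with $w_x\in L^1$ that have the following property. If $\Lh$ is any operator as in section \ref{sec:setting} with data $d,\beta_\pm,f_\pm,w$ and with $c\ne0$, then \eqref{eq:gap} holds if and only if $|c|<c_*$.
\end{theorem}

\begin{proof}
(I) \emph{The kernel.} It suffices to approximate an even probability density $\eta\in C_c^\infty$. For parameters $\lambda>0$ and $0\le\sigma\le\lambda$, and for $j\ge1$, set
\[X_j=(j!)^3,\qquad b_j=2^{-j}e^{-\lambda X_j},\qquad\omega_j(x)=b_je^{\sigma(|x|-X_j)}\one_{\{|x|\le X_j\}}.\]
Let $\omega=Z^{-1}\sum_j\omega_j$ be normalized to have mass one. It is even and strictly positive, $\omega(x)\le Ce^{-\lambda|x|}$, and $e^{-\sigma x}\omega(x)$ is nonincreasing on $[0,\infty)$. For $|s|\le\lambda$ we have $\widehat\omega_j(s)\le2^{1-j}/\lambda$. Hence $\widehat\omega(s)$ is jointly continuous in $(s,\sigma,\lambda)$ in this range. Also $\widehat\omega(\lambda)>1$, since $\omega$ is even. We take
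\[w=(1-\eps)\eta+\eps\,\eta\ast\omega.\]
Then $\Lambda(s)=cs+\Lambda^0(s)$, where $\Lambda^0(s)=ds^2+\max_\pm(\beta_\pm\widehat w(s)-f_\pm)$ is even and convex.

We choose the parameters so that
\begin{equation}
\label{eq:tune}
\Lambda^0(\lambda)=0,\qquad\Lambda^0(\sigma)=-c_*\sigma,\qquad0<\sigma\le\lambda.
\end{equation}
The function $A(\lambda)=\min_\pm(f_\pm-d\lambda^2)/\beta_\pm$ is nonincreasing with $A(0)>1$, while $\widehat\eta$ increases strictly from $1$ to $\infty$. So they agree at exactly one $\lambda_0>0$. For $\lambda<\lambda_0$, the first equation in \eqref{eq:tune} holds with
\[\eps=\frac{A(\lambda)/\widehat\eta(\lambda)-1}{\widehat\omega(\lambda)-1}>0.\]
As $\lambda\uparrow\lambda_0$, this tends to $0$ uniformly in $\sigma\in[0,\lambda]$. Fix $\lambda$ close to $\lambda_0$, so that $w$ is as close to $\eta$ as we wish. With $w$ depending on $\sigma$ in this way, the function $\sigma\mapsto\Lambda^0(\sigma)+c_*\sigma$ is continuous on $[0,\lambda]$. It is negative at $0$ and nonnegative at $\lambda$. We let $\sigma$ be one of its zeros.

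The kernel $w$ satisfies \eqref{eq:tail} with this $\sigma$ and an arbitrary second exponent. If $|c|<c_*$, then $\Lambda(\pm\sigma)<0$, and Theorem \ref{thm:main} gives \eqref{eq:gap}.

From now on let $c\ne0$ and $|c|\ge c_*$, and suppose that \eqref{eq:gap} holds. By \eqref{eq:tune}, the convex function $\Lambda^0(s)+|c|s$ has a unique positive zero $s_0$, and $s_0\le\sigma$, $s_0<\lambda$. After a reflection, we may assume that the maximum in $\Lambda^0(s_0)$ is attained for the sign $+$. After passing to the adjoint, we may also assume that $c<0$. Then, by convexity,
\[\Lambda_+(-s_0)=0<\Lambda_+(-\lambda),\qquad\Lambda<0\ \text{ on }(-s_0,\lambda].\]

(II) \emph{The inequality restricts the growth of $\rho$.} Choose $\delta<0$ with $\delta>\max(-\kappa/4,\Lambda_+(0))$, and then $s_1\in(0,s_0)$ with $\Lambda_+(-s_1)>\delta$. Let $v=v_\ell(\cdot-x)$ be given by Lemma \ref{lem:sub} with $s=s_1$. For large $x$ we have $\nu([x,\infty))\le\frac12$, and so $\langle v,\ph\rangle_\rho^2\le\frac12\|v\|_\rho^2$. By \eqref{eq:sub}, \eqref{eq:harnack} and \eqref{eq:gap},
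\[\delta\|v\|_\rho^2-C\rho(x)\le\langle\Lh v,v\rangle_\rho\le-\tfrac\kappa2\|v\|_\rho^2.\]
Thus $\|v\|_\rho^2\le C\rho(x)$, and the lower bound on $v_\ell$ gives
\begin{equation}
\label{eq:rhoup}
\rho(x+\ell)\le Ce^{2s_1\ell}\rho(x)\qquad\text{for all large $x$ and all }\ell\ge3.
\end{equation}
Fix $s_2\in(s_1,s_0)$. We will show that $\rho$ grows at rate $2s_2$ to the left of the points $X_j$.

(III) \emph{Decay of $\ph$.} Since $w(t)\le Ce^{-\lambda|t|}$, Lemma \ref{lem:tails}(i) gives \eqref{eq:influx} with $s=-\lambda$, and hence with $s=-s_2$. By Lemma \ref{lem:tails}(ii),
\begin{equation}
\label{eq:phidown}
\ph(x+\ell)\le Ce^{-s_2\ell}\ph(x),\qquad x,\ell\ge0.
\end{equation}

(IV) \emph{Growth of $\psi$.} In this step the constants do not depend on $j$ or $\ell$. Choose $V$ for $\Sigma=\{0,-s_2,\lambda\}$, and put $U=G^*(B^*-V)$ and $\xi=G^*(V\psi)$. Then $\psi=U\psi+\xi$, and $\xi\le Ce_s$ for all $|s|\le\lambda+1$. By \eqref{eq:kill},
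\begin{equation}
\label{eq:U}
Ue_s\le\theta e_s,\qquad s\in\{0,s_2,-\lambda\}.
\end{equation}
Split $w=w_j+\tilde w_j$, where $\tilde w_j=\eps Z^{-1}\eta\ast\sum_{i\ge j}\omega_i$. Let $P_j$ and $U_j$ be the operators $P$ and $U$ with $w_j$ in place of $w$. For large $j$, the support of $w_j$ lies in $[-2X_{j-1},2X_{j-1}]$. With $\lambda_j=\lambda+1/(jX_{j-1})$ we therefore have
\[\frac{P_j^*e_{-\lambda_j}}{e_{-\lambda_j}}\le e^{2/j}\,\frac{P^*e_{-\lambda}}{e_{-\lambda}}\le\frac{P^*e_{-\lambda}}{e_{-\lambda}}+\frac Cj.\]
So for large $j$, the second inequality in \eqref{eq:kill} holds with $w_j,\lambda_j,\gamma/2$ in place of $w,s,\gamma$. Hence $U_je_{-\lambda_j}\le\theta'e_{-\lambda_j}$ for some $\theta'<1$ independent of $j$. As $0\le U_j\le U$, it follows that
\[\psi_j:=\sum_{i\ge0}U_j^i\xi\le C\min\big(1,e_{s_2},e_{-\lambda},e_{-\lambda_j}\big).\]
Since $s_2<\sigma$, the remaining part of the kernel satisfies
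\[\int_0^\infty\tilde w_j(t)e^{-s_2t}dt\le C\sum_{i\ge j}b_ie^{-s_2X_i}\le Cb_je^{-s_2X_j},\qquad\int_{-\infty}^0\tilde w_j(t)e^{\lambda t}dt\le Cb_j.\]
Therefore
\[(U-U_j)\psi_j\le CG^*(\tilde w_j\ast\psi_j)\le Cb_j\big(e^{-s_2X_j}e_{s_2}+e_{-\lambda}\big).\]
The bounded function $\psi-\psi_j$ solves $\psi-\psi_j=U(\psi-\psi_j)+(U-U_j)\psi_j$. Iterating and using \eqref{eq:U}, we obtain
\[\psi(x)\le C\big(e^{-\lambda_jx}+b_je^{s_2(x-X_j)}+b_je^{-\lambda x}\big).\]
On the other hand, $\psi(X_j)\ge C^{-1}\bar w(X_j)\ge C^{-1}b_j$ by \eqref{eq:lower}. Since $e^{-\lambda_jX_j}/b_j=2^je^{-j^2}\to0$, we conclude that for every fixed $\ell$,
\[\limsup_{j\to\infty}\frac{\psi(X_j-\ell)}{\psi(X_j)}\le Ce^{-s_2\ell}.\]
Together with \eqref{eq:phidown}, this gives
\[\liminf_{j\to\infty}\frac{\rho(X_j)}{\rho(X_j-\ell)}\ge C^{-1}e^{2s_2\ell}.\]
For large $\ell$ this contradicts \eqref{eq:rhoup}.
\end{proof}

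\begin{remark}\leavevmode
\begin{enumerate}
\item \emph{The inequality can fail for every unbalanced gain function.} Let $F\in C^1$ have $F'>0$, let $F(u)-u$ be bistable, and suppose that $\int_{a_1}^{a_2}(u-F(u))\,du\ne0$. For every smooth even probability density $w$ with $w_x\in L^1$, equation \eqref{eq:nfe} has an increasing $C^1$ wave whose speed has the sign of this integral \cite{EM}. Taking $m=1$, we have $\twp_x=k\ast w\ast(F'(\twp)\twp_x)$. For the kernels above, $\twp_x$ is therefore positive, bounded and in $H^1$. Theorem \ref{thm:sharp} with $c_*=0$ now shows that \eqref{eq:gap} fails for a dense set of even kernels.

\item \emph{Every speed occurs.} Let $d=0$, $f_\pm=1$ and $\beta_\pm=\beta$, let $w$ be as in the theorem, and let $c\ne0$. With $m=1$, put $K=k\ast w$. Let $H=H_0(\cdot/\delta)$, where $H_0$ is smooth, equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$, and has $H_0'>0$ in between. Set
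\[\twp=(1-\beta)\sum_{j\ge0}\beta^jK^{\ast(j+1)}\ast H,\qquad F(u)=\beta u+(1-\beta)H(\twp^{-1}(u)).\]
Then $\twp=K\ast F(\twp)$, so $\twp$ is a wave of \eqref{eq:nfe} from $0$ to $1$ with speed $c$. The interior fixed points of $F$ correspond to the zeros of $H-\twp$, which lie in $(-\delta,\delta)$. There $\twp$ stays in a compact subset of $(0,1)$ as $\delta\to0$, and $\twp_x\le\|w\|_\infty$. For small $\delta$ we thus have $H'>\twp_x$ at every zero. So there is exactly one zero, and $F(u)-u$ is bistable.

\item \emph{Both ranges in \eqref{eq:range} are optimal.} Take $|c|=c_*>0$, so that \eqref{eq:gap} fails. Every pair $(\sigma',\lambda')$ with $0\le\sigma'<\sigma$ and $\lambda'>\lambda$ satisfies \eqref{eq:range}, because $\widehat w(\lambda')=\infty$. The kernel satisfies \eqref{eq:tail} with the pairs $(\sigma,\lambda')$ and $(0,\lambda)$. So Theorem \ref{thm:main} becomes false if either exponent is allowed to reach the endpoint of its range.
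\end{enumerate}
\end{remark}

\section{$L^2$-Stability for All Kernels and Wave Speeds}
\label{sec:bounded}

The failure in Theorem \ref{thm:sharp} is caused by the behavior of $\rho$ at infinity. It disappears if we use the weights
\[\rho_\eps=\frac{\psi+\eps}{\ph+\eps},\qquad0<\eps\le1.\]
Each $\rho_\eps$ is bounded above and below, and $\rho_\eps\to\rho$ locally uniformly as $\eps\to0$.

\begin{theorem}
\label{thm:bounded}
For every operator as in section \ref{sec:setting} there are $\eps_0,\kappa,Z>0$ such that for all $0<\eps\le\eps_0$ and $v\in H^n$,
\[\langle\Lh v,v\rangle_{\rho_\eps}\le-\eps\kappa\|v\|_{\rho_\eps}^2+\eps Z\langle v,\ph\rangle_{\rho_\eps}^2.\]
\end{theorem}

\begin{proof}
All constants below are independent of $\eps$. Let $\Phi=\ph+\eps$ and $\Psi=\psi+\eps$. By density we may assume that $v=h\Phi$ with $h\in C_c^n$. We have $\Lh\Phi=\eps\Lh1$ and $\Ls\Psi=\eps\Ls1$. The functions $\Lh1$ and $\Ls1$ are bounded, and by \eqref{eq:kill} they are at most $-\gamma$ outside a compact interval $I$. Hence \eqref{eq:energy} gives
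\begin{equation}
\label{eq:eps}
-\langle\Lh v,v\rangle_{\rho_\eps}\ge\E(h)+\frac{\eps\gamma}2\int h^2\Psi\,dx-\eps C_0\int_Ih^2\,dx.
\end{equation}
Let $J\supset I$ be a bounded interval, and let $h_J$ be the mean of $h$ over $J$ with respect to $\ph\Psi\,dx$. By \eqref{eq:local}, $\int_I(h-h_J)^2dx\le C_J\E(h)$. Since $\langle v,\ph\rangle_{\rho_\eps}=\int h\ph\Psi\,dx$ and $\int_J\ph\Psi\,dx\ge\nu(I)$,
\[\nu(I)^2h_J^2\le2\langle v,\ph\rangle_{\rho_\eps}^2+2\|\Psi\|_\infty\int_{J^c}\ph^2dx\int h^2\Psi\,dx.\]
As $\ph\in L^2$, we can fix $J$ so large that
\[C_0\int_Ih^2dx\le C_1\E(h)+Z\langle v,\ph\rangle_{\rho_\eps}^2+\frac\gamma4\int h^2\Psi\,dx.\]
We insert this into \eqref{eq:eps} with $\eps\le1/C_1$. The claim follows because $\|v\|_{\rho_\eps}^2\le(1+\|\ph\|_\infty)\int h^2\Psi\,dx$.
\end{proof}

\end{document}
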